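\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\X}{\mathbf X}\newcommand{\Z}{\mathbf Z}\newcommand{\V}{\mathbf V}
\newcommand{\A}{\mathbf A}\newcommand{\J}{\mathbf J}\newcommand{\Q}{\mathbf Q}
\newcommand{\I}{\mathbf I}\newcommand{\U}{\mathbf U}\newcommand{\bH}{\mathbf H}
\newcommand{\bT}{\mathbf T}\newcommand{\bC}{\mathbf C}\newcommand{\bS}{\mathbf S}
\newcommand{\by}{\mathbf y}\newcommand{\bx}{\mathbf x}\newcommand{\bz}{\mathbf z}
\newcommand{\ba}{\mathbf a}\newcommand{\bc}{\mathbf c}\newcommand{\bd}{\mathbf d}
\newcommand{\bh}{\mathbf h}\newcommand{\br}{\mathbf r}
\newcommand{\bbeta}{\boldsymbol\beta}\newcommand{\bth}{\boldsymbol\theta}
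\newcommand{\btau}{\boldsymbol\tau}\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\beps}{\boldsymbol\varepsilon}\newcommand{\bl}{\boldsymbol\ell}
\newcommand{\bxi}{\boldsymbol\xi}\newcommand{\bze}{\boldsymbol\zeta}
\newcommand{\bphi}{\boldsymbol\phi}\newcommand{\bOm}{\boldsymbol\Omega}
\newcommand{\eps}{\varepsilon}\newcommand{\cN}{\mathcal N}\newcommand{\cK}{\mathcal K}
\newcommand{\ML}{\mathrm{ML}}\newcommand{\RE}{\mathrm R}

\title{Likelihood Asymptotics for Nested Error Regression Models\\ with Arbitrary Cluster Sizes and Covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study maximum likelihood and restricted maximum likelihood (REML) estimation in the nested error regression model, allowing any cluster sizes and any number of covariates. The behaviour of the variance estimators is governed by one explicit quantity, an effective number of degrees of freedom $\nu$. For continuous distributions with finite fourth moments, consistency of the global REML maximiser, its asymptotic normality and the condition $\nu\to\infty$ are equivalent. This equivalence fails whenever either distribution has an atom. With $4+\delta$ moments, $0<\delta\le2$, we prove a Berry--Esseen bound of the optimal order $\nu^{-\delta/4}$, uniformly over designs and parameter values. For a fixed number of covariates, the asymptotic representation of Lyu and Welsh holds exactly when the harmonic mean of the cluster sizes diverges. The global maximum likelihood estimator can be inconsistent under their conditions, even for normal data, and we find the sharp bound on the largest cluster size that prevents this.
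\end{abstract}

\section{Introduction}

The nested error regression model is the basic model for clustered data in survey sampling and longitudinal studies. It is normally fitted by maximising the Gaussian likelihood or the REML criterion of Patterson and Thompson (1971), and inference then rests on large sample theory (Hartley and Rao, 1967; Miller, 1977; Richardson and Welsh, 1994). Lyu and Welsh (2022) gave an explicit form of this theory for large clusters. They showed that some solution of the estimating equations is asymptotically normal when the number of clusters and the smallest cluster size diverge, the covariates are fixed in number and well behaved, and $4+\delta$ moments exist. Real designs often mix singleton clusters with very large ones and contain many covariates. Moreover, in unbalanced designs both criteria can have several local maxima (Gross, Drton and Petrovi\'c, 2012), so a theorem about some solution need not describe the maximiser. In this paper we determine when the maximiser itself is approximately normal and how accurate the approximation is.

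For unit $j$ of cluster $i$, the model for the response $y_{ij}$ given a $p$-vector of covariates $\bx_{ij}$ (which includes any intercept) is
\begin{equation}\label{model}
y_{ij}=\bx_{ij}^T\bbeta+\alpha_i+e_{ij},\qquad j=1,\dots,m_i,\quad i=1,\dots,g .
\end{equation}
The random effects $\alpha_i$ and errors $e_{ij}$ are independent, with mean zero and variances $\sigma_\alpha^2$ and $\sigma_e^2$. They need not be normal. The covariates are treated as fixed. We write $n=\sum_i m_i$, $m_L=\min_i m_i$ and $m_U=\max_i m_i$.

We obtain three results. Theorem 1 is a finite sample normal approximation for every linear combination of the estimated regression parameters and variance components. Its constant depends only on moment bounds, and its dependence on the effective degrees of freedom $\nu$ is optimal. Theorem 2 needs only four moments. It shows that, for continuous distributions, $\nu\to\infty$ is necessary and sufficient for consistency and for asymptotic normality of the global REML maximiser, with no other condition on the design. Theorem 3 returns to the setting of Lyu and Welsh (2022). There, their condition $m_L\to\infty$ can be replaced by $n-g\to\infty$ for asymptotic normality, and their representation holds if and only if $g^{-1}\sum_i m_i^{-1}\to0$. The solution they study is the global maximiser when $\log m_U=o(g)$, but need not be when $\log m_U=O(g)$.

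The closest earlier work is by Jiang. Jiang (1996) proved consistency and asymptotic normality of solutions of the REML equations in general non-normal mixed models with unbounded $p$, and gave a necessary and sufficient condition for the corresponding maximum likelihood result; see also Jiang (1998) for the regression parameters. Parts (a) and (d) of our Theorem 2 are versions of these results for model (\ref{model}). Jiang (1997) treated the global REML maximiser in balanced models. For unbalanced models he restricted the maximisation to a sieve, and showed by example that the unrestricted maximiser can be inconsistent. Parts (b) and (c) of Theorem 2 identify, for model (\ref{model}), exactly the distributions for which this can happen. Dicker and Erdogdu (2017) gave a finite sample normal approximation for the global maximiser in a model with two variance components and no fixed effects. It requires sub-Gaussian variables and smooth test functions, has a factor $\log^2 n$, and deteriorates polynomially in the largest eigenvalue of the design. Ekvall and Bottai (2025) gave uniform finite sample approximations for the score under normality. Increasing cluster size asymptotics have also been extended to crossed designs (Lyu, Sisson and Welsh, 2024) and to generalized linear mixed models (Jiang, Wand and Bhaskaran, 2022; Gao, Mo and Lyu, 2026), with the number of covariates fixed.

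Section 2 sets out the notation and the theorems, Section 3 interprets them, and Section 4 contains the proofs. Two matrix calculations are given in the Appendix.

\section{Results}

Write (\ref{model}) as $\by=\X\bbeta+\Z\boldsymbol\alpha+\mathbf e$, where $\Z$ is the $n\times g$ matrix of cluster indicators. Let $\bth=[\sigma_\alpha^2,\sigma_e^2]^T\in\Theta=[0,\infty)\times(0,\infty)$ and
\[
\gamma=\sigma_\alpha^2/\sigma_e^2,\qquad v(\lambda)=\sigma_e^2+\lambda\sigma_\alpha^2,\qquad \V=\sigma_e^2\I+\sigma_\alpha^2\Z\Z^T .
\]
A dot marks a true value. We use $|\cdot|$ for the Euclidean or Frobenius norm and $\|\cdot\|$ for the operator norm.

The eigenvalues $\mu_1\le\dots\le\mu_n$ of $\Z\Z^T$ consist of $n-g$ zeros and the cluster sizes. Put $N=n-p$ and choose $\A=[\ba_1,\dots,\ba_N]$ with
\[
\A^T\A=\I,\qquad \A^T\X=\mathbf 0,\qquad \A^T\Z\Z^T\A=\diag(\lambda_1,\dots,\lambda_N),\quad \lambda_1\le\dots\le\lambda_N .
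\]
For fixed $\bth$ the likelihood is maximised at $\hat\bbeta(\bth)=(\X^T\V^{-1}\X)^{-1}\X^T\V^{-1}\by$. Up to constants, the REML criterion and the profile log-likelihood have the standard spectral forms (see, for example, Crainiceanu and Ruppert, 2004)
\begin{equation}\label{crit}
-2l_\RE(\bth)=\sum_{k=1}^N\log v(\lambda_k)+\sum_{k=1}^N\frac{(\ba_k^T\by)^2}{v(\lambda_k)},\qquad
-2l_\ML(\bth)=\sum_{l=1}^n\log v(\mu_l)+\sum_{k=1}^N\frac{(\ba_k^T\by)^2}{v(\lambda_k)} .
\end{equation}
Let $\star$ stand for $\RE$ or $\ML$. The estimator $\hat\bth_\star$ is any measurable maximiser of $l_\star$ over the whole of $\Theta$, and $\bbeta$ is estimated by $\hat\bbeta(\hat\bth_\star)$. If there is no maximiser, $\hat\bth_\star$ is defined arbitrarily. Limit statements about $\hat\bth_\star$ include the assertion that a maximiser exists with probability tending to one.

We measure the error in $\bth$ on the relative scale, by $\br(\bth)=[\sigma_\alpha^2/\dot\sigma_\alpha^2-1,\ \sigma_e^2/\dot\sigma_e^2-1]^T$. Let $w(\lambda)=\lambda\dot\gamma/(1+\lambda\dot\gamma)$ and $\bh(\lambda)=[w(\lambda),1-w(\lambda)]^T$. A subscript $k$ denotes evaluation at $\lambda_k$. Define
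\[
\J=\sum_{k=1}^N\bh_k\bh_k^T,\qquad \nu=\sum_{k=1}^N(w_k-\bar w)^2,\qquad \bar w=\frac1N\sum_{k=1}^N w_k .
\]
Under normality $\J/2$ is the REML information for $\br$. We call $\nu$ the \emph{effective degrees of freedom}. Since $\det\J=N\nu$ and the larger diagonal element of $\J$ lies in $[N/4,N]$,
\begin{equation}\label{Jinv}
(4\nu)^{-1}\le\max\{(\J^{-1})_{11},(\J^{-1})_{22}\}\le\nu^{-1}.
\end{equation}
Hence $\cN=\{\bth:\br^T\J\br\le\nu/16\}$ is a compact subset of the interior of $\Theta$. To separate local from global questions, we let $\tilde\bth_\star$ be any measurable maximiser of $l_\star$ over $\cN$.

Let $\beps=[\boldsymbol\alpha^T/\dot\sigma_\alpha,\mathbf e^T/\dot\sigma_e]^T$. The standardised error contrasts are $u_k=\ba_k^T\by/\dot v_k^{1/2}=\U_k^T\beps$, where $\U_1,\dots,\U_N$ are orthonormal. Put $\zeta_k=u_k^2-1$ and $\bxi=\J^{-1}\sum_k\bh_k\zeta_k$. For $\bc\in\mathbb R^p$ and $\bd\in\mathbb R^2$, not both zero, define $\bl$ by $\bc^T\{\hat\bbeta(\dot\bth)-\dot\bbeta\}=\bl^T\beps$, and let
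\[
T(\bth)=\bc^T\{\hat\bbeta(\bth)-\dot\bbeta\}+\bd^T\br(\bth),\qquad W=\bl^T\beps+\bd^T\bxi .
\]
Thus $T(\hat\bth_\star)$ is a general linear combination of the estimation errors and $W$ is its first order approximation. With $\Q=\sum_k(\bd^T\J^{-1}\bh_k)\U_k\U_k^T$, the variance of $W$ is
\[
s^2=\bc^T(\X^T\dot\V^{-1}\X)^{-1}\bc+2\bd^T\J^{-1}\bd+\sum_{i=1}^{g+n}\{2\ell_iQ_{ii}\E\eps_i^3+Q_{ii}^2(\E\eps_i^4-3)\}.
\]

Three further quantities enter the bounds. The leverage of the contrast is $\chi=\max_i|\ell_i|/|\bl|$, with $\chi=0$ if $\bc=\mathbf 0$. The standardised bias is measured by $b_\RE=0$ and
\[
b_\ML=\Big|\J^{-1/2}\Big\{\sum_l\bh(\mu_l)-\sum_k\bh_k\Big\}\Big|+\Big\{\sum_l\bh(\mu_l)^T\J^{-1}\bh(\mu_l)-2\Big\}.
\]
Both terms are nonnegative, and $b_\ML\le p\nu^{-1/2}+4p\nu^{-1}$ (see the Appendix). Finally, the risk of a distant maximum is measured by
\[
\pi_\RE=\min(\omega,1/n_0)+\min(\omega,L/\nu),\qquad \pi_\ML=(p+1)(1/n_0+L/\nu).
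\]
Here $n_0=\#\{k:\lambda_k=0\}\ge n-g-p$ is the within cluster residual degrees of freedom, $1/0=\infty$, $L=\log(3+m_U\dot\gamma)$, and
\[
\omega=\max_i\sup_x\Pr\{|\eps_i-x|\le\exp(-\nu^{1/3})\}.
\]

\medskip\noindent\textbf{Condition B}
\begin{enumerate}
\item Model (\ref{model}) holds, $\X$ has full column rank, $\dot\sigma_\alpha^2,\dot\sigma_e^2>0$, and $\nu>0$.
\item For some $\delta\in[0,2]$ and $M<\infty$, $\E|\eps_i|^{4+\delta}\le M$ for all $i$.
\item For all $i$, the covariance matrix of $(\eps_i,\eps_i^2)$ has smallest eigenvalue at least $1/M$.
\end{enumerate}
The requirement $\nu>0$ says only that $\bth$ is identifiable from the covariance matrix of the error contrasts. For a given distribution, B3 holds for some $M$ unless the distribution is supported on two points, in which case $s$ can vanish.

\begin{theorem}
Suppose Condition B holds with $\delta>0$. There is a constant $C$, depending only on $\delta$ and $M$, for which the following hold.
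\begin{enumerate}
\item[(a)] For all $\bc$ and $\bd$,
\begin{equation}\label{BE}
\sup_z\big|\Pr\{T(\tilde\bth_\star)\le sz\}-\Phi(z)\big|\le C\big(\nu^{-\delta/4}+\chi^{\delta/2}+b_\star\big).
\end{equation}
\item[(b)] With probability at least $1-C(\nu^{-1/2}+\pi_\star)$, the function $l_\star$ attains its maximum over $\Theta$ and every maximiser lies in $\cN$. This statement needs only B1 and B2 with $\delta=0$. Consequently, (\ref{BE}) holds for the global maximiser $\hat\bth_\star$ when $C\pi_\star$ is added to the right-hand side.
\item[(c)] The order $\nu^{-\delta/4}$ is optimal for every $\delta\in(0,2]$, even for the REML estimator of $\sigma_e^2$ in a balanced design with uniformly bounded densities.
\end{enumerate}
\end{theorem}

In particular, if the $\eps_i$ have densities bounded by $M$, then $\pi_\RE\le4M\exp(-\nu^{1/3})$, and for every design and every parameter value satisfying B1,
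\[
\sup_z\big|\Pr\{T(\hat\bth_\RE)\le sz\}-\Phi(z)\big|\le C\big(\nu^{-\delta/4}+\chi^{\delta/2}\big).
\]

We next consider sequences of models satisfying B1, along which the design, $p$, the true parameters, $\bc$ and $\bd$ may all change. We say that the \emph{laws are fixed} if the $\alpha_i/\dot\sigma_\alpha$ share one distribution, the $e_{ij}/\dot\sigma_e$ share another, and these two distributions have finite fourth moments and do not change along the sequence.

\begin{theorem}
Suppose the laws are fixed.
\begin{enumerate}
\item[(a)] If $\nu\to\infty$ and $b_\star\to0$, then with probability tending to one $\tilde\bth_\star$ is unique and solves the estimating equations. Moreover,
\[
\J^{1/2}\{\br(\tilde\bth_\star)-\bxi\}=o_p(1),\qquad \bc^T\{\hat\bbeta(\tilde\bth_\star)-\dot\bbeta\}=\bl^T\beps+o_p(|\bl|).
\]
If also B3 holds and $\chi\to0$, then $T(\tilde\bth_\star)/s\xrightarrow{D}N(0,1)$.
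\item[(b)] If neither law has an atom, the following are equivalent:
\[
\text{(i) }\nu\to\infty;\qquad\text{(ii) }\br(\hat\bth_\RE)\xrightarrow{p}\mathbf 0;\qquad\text{(iii) }(\var\bxi)^{-1/2}\,\br(\hat\bth_\RE)\xrightarrow{D}N(\mathbf 0,\I).
\]
When they hold, $\Pr(\hat\bth_\RE=\tilde\bth_\RE)\to1$, so (a) applies to $\hat\bth_\RE$.
\item[(c)] If either law has an atom, there is a sequence of designs, with $\dot\bth$ fixed, for which (i) holds and (ii) fails.
\item[(d)] If $\nu\to\infty$ and B3 holds, then $\J^{1/2}\{\br(\tilde\bth_\ML)-\br(\tilde\bth_\RE)\}=o_p(1)$ if and only if $b_\ML\to0$.
\end{enumerate}
\end{theorem}

To compare with Lyu and Welsh (2022), split $\bx_{ij}$ into between cluster covariates $\bz_i=[1,\bx_i^{(b)T}]^T$ and within cluster covariates $\bx_{ij}^{(w)}$, with coefficients $\bbeta_b$ and $\bbeta_w$. Write $\tilde\bx_{ij}=\bx_{ij}^{(w)}-\bar\bx_i^{(w)}$, where a bar denotes a cluster mean. Their covariate conditions, with the nonsingularity needed to define their limit, give positive definite matrices $\bC_b$, $\bC_w$ and $\delta'>0$ such that
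\begin{equation}\label{cov}
\begin{gathered}
g^{-1}\sum_i\bz_i\bz_i^T\to\bC_b,\qquad n^{-1}\sum_{i,j}\tilde\bx_{ij}\tilde\bx_{ij}^T\to\bC_w,\\
\sum_i\big(|\bz_i|^{2+\delta'}+|\bar\bx_i^{(w)}|^2\big)=O(g),\qquad \sum_{i,j}|\tilde\bx_{ij}|^{2+\delta'}=O(n).
\end{gathered}
\end{equation}
For $\tilde\bth_\star$ and $\tilde\bbeta=\hat\bbeta(\tilde\bth_\star)$, their asymptotic representation reads
\begin{equation}\label{rep}
\begin{aligned}
g^{1/2}\begin{bmatrix}\tilde\bbeta_b-\dot\bbeta_b\\ \tilde\sigma_\alpha^2-\dot\sigma_\alpha^2\end{bmatrix}
&=g^{-1/2}\sum_i\begin{bmatrix}\bC_b^{-1}\bz_i\alpha_i\\ \alpha_i^2-\dot\sigma_\alpha^2\end{bmatrix}+o_p(1),\\
n^{1/2}\begin{bmatrix}\tilde\bbeta_w-\dot\bbeta_w\\ \tilde\sigma_e^2-\dot\sigma_e^2\end{bmatrix}
&=n^{-1/2}\sum_{i,j}\begin{bmatrix}\bC_w^{-1}\tilde\bx_{ij}e_{ij}\\ e_{ij}^2-\dot\sigma_e^2\end{bmatrix}+o_p(1).
\end{aligned}
\end{equation}
Their block diagonal normal limit follows from (\ref{rep}) by Lindeberg's theorem.

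\begin{theorem}
Suppose the laws, $p$ and $\dot\bth$ are fixed. Then $\nu\to\infty$ if and only if $g\to\infty$ and $n-g\to\infty$. In that case the following hold for both $\star=\RE$ and $\star=\ML$.
\begin{enumerate}
\item[(a)] $\nu$ has the exact order $\min(g,n-g)$ and $b_\star=O(\nu^{-1/2})$, so Theorem 2(a) applies.
\item[(b)] If $\log m_U=o(g)$, then $\Pr(\hat\bth_\star=\tilde\bth_\star)\to1$. On the other hand, for any fixed laws there are intercept-only designs with $\log m_U=O(g)$, and others with $m_L\to\infty$, for which $\hat\bth_\ML$ is inconsistent. The same is true of $\hat\bth_\RE$ if the law of $\alpha_i$ has an atom.
\item[(c)] Under (\ref{cov}), the representation (\ref{rep}) holds if and only if $g^{-1}\sum_im_i^{-1}\to0$.
\end{enumerate}
\end{theorem}

\section{Discussion}

The quantities in the theorems are easy to interpret when the within cluster covariates are centred. Suppose there are $p_w$ of them, together with an intercept and $p_b$ between cluster covariates. Then $N_w=n-g-p_w$ of the $\lambda_k$ are zero, and the other $N_b=g-p_b-1$ are at least $m_L$. Therefore
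\[
\nu\ge w(m_L)^2\,\frac{N_bN_w}{N_b+N_w},
\]
with equality when all the clusters have the same size. For fixed $\dot\bth$ and continuous laws, REML thus works whenever the residual degrees of freedom at both levels diverge. The cluster sizes are unrestricted and $p/n$ may even tend to one. In the balanced case,
\[
b_\ML=\Big\{\frac{(p_b+1)^2}{N_b}+\frac{p_w^2}{N_w}\Big\}^{1/2}+\frac{p_b+1}{N_b}+\frac{p_w}{N_w}.
\]
So, given $\nu\to\infty$, the maximum likelihood and REML solutions are equivalent exactly when $p_b^2=o(g)$ and $p_w^2=o(n-g)$. Lyu and Welsh (2022) proposed an increasing number of covariates as a problem for their framework, and this shows that their distinction between the two levels persists there.

The bounds are uniform in $\dot\bth$, so they also show how near the boundary a normal approximation can hold. For $g$ clusters of common size $m\ge2$, an intercept and continuous laws, the condition is $g\to\infty$ and $g^{1/2}m\dot\gamma\to\infty$. Nearer the boundary, Theorem 2(b) shows that the approximation fails, and score methods such as those of Ekvall and Bottai (2025) are more suitable.

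For a regression contrast ($\bd=\mathbf 0$), $\chi\to0$ is the familiar leverage condition of Huber (1973). The variance $s^2$ can then be replaced by $\bc^T(\X^T\hat\V^{-1}\X)^{-1}\bc$ in the limit theorem, because $\br(\hat\bth_\star)=o_p(1)$ makes all the eigenvalues of $\dot\V^{-1}\hat\V$ tend to one. The usual REML confidence intervals for such contrasts are therefore asymptotically valid for continuous laws whenever $\nu\to\infty$ and $\chi\to0$, whatever the value of $p$.

Theorem 3(b) shows a difference between maximum likelihood and REML that local arguments cannot detect. If one cluster is enormous, the intercept absorbs its random effect, and the log-likelihood gains about $\frac12\log m_U$ by moving $\sigma_\alpha^2$ to zero. The REML adjustment cancels this gain. The example does not contradict the theorem of Lyu and Welsh (2022), which asserts the existence of a good solution. It shows that their conditions do not make this solution the maximiser. The clusters required are exponentially large, so the practical conclusion is reassuring.

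Several questions remain. We have not computed $C$. The bound (\ref{BE}) concerns half-spaces rather than general convex sets. When $\bd\ne\mathbf 0$, $s^2$ involves third and fourth moments, and we have not studied the effect of estimating them; see Jiang (2005). For the global maximum likelihood estimator with unbounded $p$, the condition $\pi_\ML\to0$ is only sufficient. Finally, the proofs of Theorem 1(a,b) and Theorem 2(a,b,d) apply to any matrix $\Z$, with $m_U=\|\Z\Z^T\|$. They do not extend directly to three or more variance components, since they use an ordering of the error contrasts by a single eigenvalue.

\section{Proofs}

Subsection 4.1 deduces the theorems from lemmas on the criterion functions (Subsection 4.2) and on linear-quadratic forms (Subsection 4.3). Throughout, $\rho=\nu^{-1/2}$ and $q=2+\delta/2\in[2,3]$. The letter $C$ denotes constants that depend only on $\delta$ and $M$ (and, in limit statements, on the quantities held fixed), and $c_1,c_2,\dots$ are positive absolute constants. In proving Theorem 1 we may assume that $\nu$ exceeds any given such constant, since otherwise the bounds are trivial.

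We use the coordinates $\btau=\J^{1/2}\br(\bth)$ and put
\[
\bet(\lambda)=\J^{-1/2}\bh(\lambda),\qquad x(\lambda)=\bet(\lambda)^T\btau=v(\lambda)/\dot v(\lambda)-1 .
\]
The function $x(\lambda)$ is monotone. Since $\bh(\lambda)$ is a convex combination of the two coordinate vectors, (\ref{Jinv}) gives
\begin{equation}\label{eta}
|\bet(\lambda)|\le\rho,\qquad \sum_k\bet_k\bet_k^T=\I,\qquad \cN=\{\rho|\btau|\le1/4\}.
\end{equation}
Let $F_\star=-2\{l_\star(\bth)-l_\star(\dot\bth)\}$. Then $F_\RE=F$ and $F_\ML=F+G$, where
\[
F=\sum_k\Big\{\log(1+x_k)-\frac{u_k^2x_k}{1+x_k}\Big\},\qquad G=\sum_l\log\{1+x(\mu_l)\}-\sum_k\log(1+x_k).
\]
Differentiation with respect to $\btau$ gives
\begin{equation}\label{der}
\nabla F=\sum_k\bet_k\frac{x_k-\zeta_k}{(1+x_k)^2},\qquad \nabla^2F=\sum_k\bet_k\bet_k^T\frac{1-x_k+2\zeta_k}{(1+x_k)^3}.
\end{equation}
By Cauchy's interlacing theorem, $\mu_k\le\lambda_k\le\mu_{k+p}$. Hence, for every nonnegative monotone function $\varphi$ on $[0,m_U]$,
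\begin{equation}\label{inter}
0\le\sum_l\varphi(\mu_l)-\sum_k\varphi(\lambda_k)\le p\sup\varphi .
\end{equation}

A \emph{form} is a variable $P=\bl^T\beps+\beps^T\Q\beps-\tr\Q$, for any vector $\bl$ and symmetric matrix $\Q$. We put
\[
[P]^2=|\bl|^2+|\Q|^2,\qquad \varrho(P)=\max_i|\ell_i|+\|\Q\| .
\]
For a finite or countable vector $\bS$ of forms, $[\bS]^2$ is the sum of $[\,\cdot\,]^2$ over its coordinates. Since the $\U_k$ are orthonormal, $[\sum_kt_k\zeta_k]^2=[\sum_kt_ku_k]^2=\sum_kt_k^2$. Lemma 3 then gives
\begin{equation}\label{bessel}
\E\Big(\sum_kt_k\zeta_k\Big)^2\le C\sum_kt_k^2 .
\end{equation}
Given a nonrandom index set $I\subseteq\{1,\dots,N\}$, let $\Pi_j$ be the orthogonal projection of $\mathbb R^N$ onto the space of vectors $(\varphi(\bet_k)1\{k\in I\})_k$, where $\varphi$ ranges over the homogeneous polynomials of degree $j$ in two variables. Its rank is at most $j+1$, so with $\bze=(\zeta_k)$,
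\begin{equation}\label{proj}
\E|\Pi_j\bze|^2\le C(j+1).
\end{equation}
Finally, $\|\cdot\|_q$ is the $L^q$ norm and $\beps'$ is an independent copy of $\beps$. For a function $f$ of $\beps$, $f^{(i)}$ is its value when $\eps_i$ is replaced by $\eps_i'$, and $\partial_if=f-f^{(i)}$.

\subsection{Proofs of Theorems 1, 2 and 3}

\begin{proof}[Proof of Theorem 1]
(a) We may assume that $\rho$ and $b_\star$ are at most the constant $c_1$ of Lemma 1. The variable $W$ is a form with $[W]^2=|\bl|^2+|\J^{-1/2}\bd|^2$. By (\ref{eta}) and Lemma 3, $\varrho(W)\le(\chi+\rho)[W]$ and $[W]\le Cs$. Lemma 6 therefore gives
\[
\sup_z|\Pr(W\le sz)-\Phi(z)|\le C(\chi+\rho)^{q-2}.
\]
Let $\bS$ be the vector of forms in Lemma 1. The event $\rho|\bS|\le c_1$ has probability at least $1-C\rho^2$. On this event $\rho|\bS|\le(\rho|\bS|)^{q-2}$, so Lemma 1 yields
\[
|T(\tilde\bth_\star)-W|/s\le\Delta:=C(b_\star+\rho^{q-2})(1+|\bS|)^{q-1}.
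\]
We have
\[
|\partial_i(1+|\bS|)^{q-1}|\le2(1+|\bS|+|\bS^{(i)}|)^{q-2}|\partial_i\bS| .
\]
With $q'=q/(q-1)$, H\"older's inequality and Lemma 3 show that both $\|\Delta\|_{q'}$ and $(\sum_i\|\partial_i\Delta\|_{q'}^2)^{1/2}$ are at most $C(b_\star+\rho^{q-2})$. By Lemma 5,
\[
|\Pr\{T(\tilde\bth_\star)\le sz\}-\Pr(W\le sz)|\le C\rho^2+\Pr(|W/s-z|\le\Delta)\le C\{(\chi+\rho)^{q-2}+b_\star\}.
\]
Since $q-2=\delta/2$, this proves (\ref{BE}).

(b) The set $\cN$ is compact and $F_\star(\dot\bth)=0$, so it suffices to show that $F_\star>0$ on $\Theta\setminus\cN$. Put $f(\lambda)=\dot v(\lambda)/v(\lambda)$, $\bar f=\min(f,8)$ and
\begin{equation}\label{Fbar}
\bar F=\sum_k\{u_k^2(\bar f_k-1)-\log\bar f_k\}.
\end{equation}
Let $\cK(t)=\{k:f_k>t\}$, $k_\RE(t)=\#\cK(t)$ and $k_\ML(t)=\#\{l:f(\mu_l)>t\}$. Put $p_\RE=0$ and $p_\ML=p$. Applying (\ref{inter}) to $1\{f>t\}$ shows that $k_\star(t)\le\#\cK(t)+p_\star$. Applying it to $\log(8/\bar f)$, and writing $f-\bar f$ and $\log(f/\bar f)$ as integrals, gives
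\begin{equation}\label{layer}
F_\star\ge\bar F-p_\star\log8+\int_8^\infty\Big\{\sum_{k\in\cK(t)}u_k^2-\frac{k_\star(t)}t\Big\}dt .
\end{equation}
By Lemma 2, $\bar F\ge c_2\nu$ on $\Theta\setminus\cN$ with probability at least $1-C/\nu$. We may assume $p_\star\log8<c_2\nu/2$, since otherwise $\pi_\star$ is bounded below. It remains to show that the integral is at least $-c_2\nu/2$, uniformly in $\bth$.

If $\gamma\ge\dot\gamma$, then $f$ is nonincreasing and $\cK(t)$ is an initial segment of $\{1,\dots,N\}$. If $\gamma<\dot\gamma$, it is a final segment. For $j\ge1$, let $\mathcal G_j$ be the event that $u_k^2$ has average at least $1/4$ over every initial or final segment of length at least $j$. This occurs if the averages over the end segments of lengths $j,2j,4j,\dots$ are all at least $1/2$. By (\ref{bessel}) and Chebyshev's inequality, $\Pr(\mathcal G_j^c)\le C/j$. If $j\ge p_\star$, then on $\mathcal G_j$ the integrand in (\ref{layer}) can be negative only when
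\begin{equation}\label{neg}
k_\star(t)>0\quad\text{and}\quad\#\cK(t)<j ,
\end{equation}
and it is then at least $-2j/t$. We use three choices of $j$.

First let $\gamma\ge\dot\gamma$, and take $j=n_0$. If $k_\star(t)>0$, then $f(0)>t$ and so $\#\cK(t)\ge n_0$. Thus (\ref{neg}) never holds. The integral is nonnegative outside an event of probability $C(p_\star+1)/n_0$, this bound being trivial if $n_0\le p_\star$.

Next let $\gamma<\dot\gamma$, and take $j=\lfloor c_2\nu/(4L)\rfloor\le N$. Now (\ref{neg}) forces $f(0)\le t<f(m_U)$, and $f(m_U)/f(0)\le1+m_U\dot\gamma$. The integral is therefore at least $-2jL\ge-c_2\nu/2$ outside an event of probability $C(p_\star+1)L/\nu$. Again the bound is trivial if $j\le p_\star$.

For REML there is a third choice, available in both cases. We use the following result of Rudelson and Vershynin (2015, Corollary 1.4): if independent variables satisfy $\sup_x\Pr(|\eps_i-x|\le t_0)\le\omega$ for all $i$, then $\Pr(|\U^T\beps|\le t_0)\le C\omega$ for every unit vector $\U$, with $C$ absolute. Take $t_0=\exp(-\nu^{1/3})$ and $j=\lceil\nu^{1/2}\rceil$. Outside an event of probability $C(\nu^{-1/2}+\omega)$, $\mathcal G_j$ occurs and $\min(|u_1|,|u_N|)>t_0$. Under (\ref{neg}), $\cK(t)$ contains $1$ or $N$, so the integrand is at least $t_0^2-j/t$. The integral is then at least $-j\log(j/t_0^2)\ge-C\nu^{5/6}\ge-c_2\nu/2$. Taking the better available bound in each case proves (b).

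(c) Take an intercept only, $m_i=2$ and $\alpha_i\sim N(0,1)$. Let $e_{ij}$ be the sum of a standard normal variable and an independent symmetric jump. The jump has size $Kg^{1/4}$ with probability $K^{-4-\delta}g^{-1-\delta/4}$ and is zero otherwise, where $K\ge1$ is a constant. Its absolute moment of order $4+\delta$ is one. For large $g$, Condition B holds with a fixed $M$, the densities are uniformly bounded, $\nu$ has order $g$, and
\[
\dot\sigma_e^2=1+K^{-2-\delta}g^{-1/2-\delta/4}.
\]
In terms of the within and between cluster sums of squares $SS_w$ and $SS_b$, the REML estimator is $\hat\sigma_e^2=\min\{SS_w/g,(SS_w+SS_b)/(2g-1)\}$. When no jump occurs, $SS_w$ has the chi-squared distribution on $g$ degrees of freedom. This distribution has median below $g$ and density at least $c_3g^{-1/2}$ on $[g,g+g^{1/2}]$. Hence
\[
\Pr(\hat\sigma_e^2\le\dot\sigma_e^2)-\Phi(0)\ge\big(c_3K^{-2-\delta}-2K^{-4-\delta}\big)g^{-\delta/4},
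\]
and the coefficient is positive for large $K$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
(a) Apply Lemma 1 with $\delta=0$. Since $|\bS|=O_p(1)$, it gives uniqueness, the estimating equations and both expansions. The last assertion follows from the second part of Lemma 6.

(b) Laws without atoms satisfy B3, so $\bS_1=\J^{1/2}\bxi$ has a covariance matrix with eigenvalues in $[1/C,C]$. Their distribution functions are uniformly continuous, so (i) implies $\omega\to0$. Theorem 1(b) then gives $\Pr(\hat\bth_\RE=\tilde\bth_\RE)\to1$. Statements (ii) and (iii) follow from (a) with $\bc=\mathbf 0$, (\ref{Jinv}) and the Cram\'er--Wold device.

Suppose (iii) holds. Each coordinate of $\br(\hat\bth_\RE)$ is at least $-1$, and after division by the standard deviation of the corresponding coordinate of $\bxi$ it is asymptotically standard normal. These standard deviations must therefore tend to zero. Since $\var\bxi\ge\J^{-1}/C$, (\ref{Jinv}) gives (i).

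Suppose (ii) holds, and use hats for values at $\hat\bth_\RE$. Then $x_*=\max_k|\hat x_k|=o_p(1)$, and $\nabla F(\hat\btau)=\mathbf 0$ with probability tending to one. Expand $(1+\hat x_k)^{-2}$ in powers of $\hat x_k$. For a unit vector $\mathbf t$, the vector $(\mathbf t^T\bet_k\,\hat x_k^j)_k$ has norm at most $x_*^j$ and lies in the range of $\Pi_{j+1}$, with $I=\{1,\dots,N\}$. So, when $x_*\le1/2$, (\ref{proj}) gives
\[
\Big|\sum_k\frac{\bet_k\zeta_k}{(1+\hat x_k)^2}-\bS_1\Big|\le x_*\sum_{j\ge1}(j+1)2^{1-j}|\Pi_{j+1}\bze|=o_p(1).
\]
By (\ref{der}), $\{\I+o_p(1)\}\hat\btau=\bS_1+o_p(1)$, and hence $\hat\btau=\bS_1+o_p(1)$. By (\ref{Jinv}) there is a nonrandom unit vector $\mathbf t$, proportional to a column of $\J^{-1/2}$, with $|\mathbf t^T\hat\btau|\le2\nu^{1/2}|\br(\hat\bth_\RE)|$. If $\nu$ were bounded along a subsequence, we would have $\mathbf t^T\bS_1=o_p(1)$ along it. This is impossible, because $(\mathbf t^T\bS_1)^2$ has mean at least $1/C$ and is uniformly integrable by Lemma 3. Thus (i) holds.

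(c) An atom in the law of $\alpha_i$ is covered by Theorem 3(b). Suppose the law of $e_{ij}$ has an atom. Take $g/2$ clusters of size two, including the first, and $g/2$ of size one. Let $\X$ consist of the intercept and the within cluster contrast of each pair except the first. Then $\lambda_1=0$ and $\ba_1^T\by=\pm(e_{11}-e_{12})/\sqrt2$. All the other $\lambda_k$ are at least one, and the values $1$ and $2$ each occur $g/2-1$ times, so $\nu\to\infty$. The event $e_{11}=e_{12}$ has a fixed positive probability. On it, (\ref{crit}) shows that $l_\RE\to\infty$ as $\sigma_e^2\to0$ with $\sigma_\alpha^2>0$ fixed, so there is no maximiser.

(d) Sufficiency follows from (a). Conversely, suppose the two solutions are equivalent. Then $\tilde\btau_\ML=\bS_1+o_p(1)$, so $\tilde\btau_\ML$ is interior to $\cN$ with probability tending to one. By (\ref{hess}) below,
\[
\nabla G(\tilde\btau_\ML)=-\nabla F(\tilde\btau_\ML)=o_p(1).
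\]
Every subsequence has a further subsequence along which $\bS_1$ has a nonsingular normal limit. Along it, for each fixed point of $\mathbb R^2$, there are nonrandom points converging to it at which $\nabla G\to\mathbf 0$. Let $\bOm=-\nabla^2G(\mathbf 0)$. By (\ref{G}),
\[
(\btau-\btau')^T\bOm(\btau-\btau')\le C\,|\btau-\btau'|\,|\nabla G(\btau)-\nabla G(\btau')|\qquad\text{on }\cN .
\]
Using points converging to the origin and to the two coordinate vectors, we obtain $\tr\bOm\to0$. A second use of (\ref{G}) gives $\nabla G(\mathbf 0)\to\mathbf 0$. Hence $b_\ML=|\nabla G(\mathbf 0)|+\tr\bOm\to0$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
(a) Let $\nu_0=\min_t\sum_l\{w(\mu_l)-t\}^2$. For $t\in[0,1]$, apply (\ref{inter}) to the squares of the positive and negative parts of $w-t$. This gives $\nu_0-p\le\nu\le\nu_0$. At most $g$ of the $\mu_l$ differ from $0$ and at most $2(n-g)$ differ from $1$, so $\nu_0\le2\min(g,n-g)$. Also
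\[
\nu_0=n^{-1}\sum_{l<l'}\{w(\mu_l)-w(\mu_{l'})\}^2\ge w(1)^2g(n-g)/n .
\]
Therefore
\[
\tfrac12w(1)^2\min(g,n-g)-p\le\nu\le2\min(g,n-g).
\]
With the bound on $b_\ML$ in Section 2, this proves the first assertion of the theorem and (a).

(b) We have $n_0\ge n-g-p\to\infty$ and $m_U\le n-g+1$. Hence $\log m_U=o(g)$ implies $L=o(\nu)$ and $\pi_\star\to0$, and Theorem 1(b) applies.

For the examples, take an intercept only, $K$ clusters of size $m_U$ (listed first) and $g-K$ clusters of size $m\ge2$. Let $K=1$ for maximum likelihood and $K=2$ for REML. In the latter case $\lambda_N=m_U$. Put $R(\gamma)=\sum_k(\ba_k^T\by)^2/(1+\lambda_k\gamma)$. After profiling out $\sigma_e^2$, the two estimators of $\gamma$ minimise
\[
n\log R(\gamma)+\sum_i\log(1+m_i\gamma)\quad\text{and}\quad N\log R(\gamma)+\sum_k\log(1+\lambda_k\gamma),
\]
respectively. Since $R(\gamma)\ge SS_w$ and $R(0)=SS_w+SS_b$, comparison with $\gamma=0$ shows that in both cases
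\[
\log(1+m_U\hat\gamma)\le n\,SS_b/SS_w .
\]
Now $SS_w/(n-g)\to\dot\sigma_e^2$ in probability and $n\le2(n-g)$. Also $SS_b\le\sum_im_i(\alpha_i-\alpha_1+\bar e_i)^2$. On the event $\alpha_1=\alpha_K$, this sum equals
\[
\sum_{i\le K}m_U\bar e_i^2+\sum_{i>K}m(\alpha_i-\alpha_1+\bar e_i)^2,
\]
which has mean at most $Cgm$. So for each $t>0$ there is a constant $C_t$ such that $\log m_U\ge C_tgm$ implies
\[
\liminf\Pr(\hat\gamma\le m_U^{-1/2})\ge\Pr(\alpha_1=\alpha_K)-t .
\]
The probability on the right is one if $K=1$, and is positive if $K=2$ and the law has an atom. Taking $m=2$, or letting $m\to\infty$, gives the two examples.

(c) Note that $1-w(m_i)$ has the exact order $m_i^{-1}$. Suppose $\sum_im_i^{-1}=o(g)$. Then $g=o(n)$, and $\sum_i|\bz_i|^2/m_i=o(g)$ by H\"older's inequality. With $\bar\bx_i=[\bz_i^T,\bar\bx_i^{(w)T}]^T$,
\begin{align*}
\X^T\dot\V^{-1}\X&=\dot\sigma_\alpha^{-2}\sum_iw(m_i)\bar\bx_i\bar\bx_i^T+\dot\sigma_e^{-2}\diag\Big(\mathbf 0,\sum_{i,j}\tilde\bx_{ij}\tilde\bx_{ij}^T\Big),\\
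\X^T\dot\V^{-1}(\by-\X\dot\bbeta)&=\dot\sigma_\alpha^{-2}\sum_iw(m_i)\bar\bx_i(\alpha_i+\bar e_i)+\dot\sigma_e^{-2}\Big[\mathbf 0^T,\sum_{i,j}\tilde\bx_{ij}^Te_{ij}\Big]^T .
\end{align*}
Multiplied on both sides by $\diag(g\I,n\I)^{-1/2}$, the matrix converges to $\diag(\bC_b/\dot\sigma_\alpha^2,\bC_w/\dot\sigma_e^2)$. The two blocks of the vector differ from $\dot\sigma_\alpha^{-2}\sum_i\bz_i\alpha_i$ and $\dot\sigma_e^{-2}\sum_{i,j}\tilde\bx_{ij}e_{ij}$ by centred terms with variances $O(\sum_i|\bz_i|^2/m_i)=o(g)$ and $O(g)=o(n)$. With Theorem 2(a), this gives the regression part of (\ref{rep}).

By (\ref{inter}), $\sum_kw_k^2=g-o(g)$ and $\sum_kw_k\le g$. So $\J$, multiplied on both sides by $\diag(g,n)^{-1/2}$, converges to $\I$. The first $g$ coordinates of $\U_k$ have sum of squares $w_k$, and the others have sum of squares $1-w_k$. Hence
\begin{align*}
\Big[\sum_kw_k\zeta_k-\sum_i(\alpha_i^2/\dot\sigma_\alpha^2-1)\Big]^2&=g-\sum_kw_k^2=o(g),\\
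\Big[\sum_k(1-w_k)\zeta_k-\sum_{i,j}(e_{ij}^2/\dot\sigma_e^2-1)\Big]^2&=n-\sum_k(1-w_k)^2=o(n),
\end{align*}
where the brackets denote the norm of a form. Lemma 3 and Theorem 2(a) give the rest of (\ref{rep}).

Conversely, suppose (\ref{rep}) holds. For a fixed vector $\mathbf t$, consider the linear form
\[
P=g^{1/2}\mathbf t^T\{\hat\bbeta_b(\dot\bth)-\dot\bbeta_b\}-g^{-1/2}\sum_i\mathbf t^T\bC_b^{-1}\bz_i\alpha_i .
\]
By Theorem 2(a), $P=o_p(1+[P])$. Since $\var P=[P]^2$, the uniform integrability in Lemma 3 forces $[P]\to0$. Thus $g\var\hat\bbeta_b(\dot\bth)\to\dot\sigma_\alpha^2\bC_b^{-1}$. The formula for a partitioned inverse gives
\[
g^{-1}\sum_iw(m_i)\bz_i\bz_i^T\ge\dot\sigma_\alpha^2\{g\var\hat\bbeta_b(\dot\bth)\}^{-1}\to\bC_b .
\]
The leading element shows that $g^{-1}\sum_iw(m_i)\to1$, which means that $g^{-1}\sum_im_i^{-1}\to0$.
\end{proof}

\subsection{Lemmas for the criterion functions}

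The first lemma controls the whole local expansion by the norm of one vector of forms.

\begin{lemma}
Suppose B1 and B2 hold. There is a constant $c_1\in(0,1)$ and, for each $\bc$, a vector of forms $\bS$ with $[\bS]\le3$, such that the following holds whenever $\max(\rho,b_\star,\rho|\bS|)\le c_1$. The function $F_\star$ has a unique minimiser $\tilde\btau$ on $\cN$, this point is interior to $\cN$, and
\[
|\tilde\btau-\J^{1/2}\bxi|+\frac{|\bc^T\{\hat\bbeta(\tilde\bth_\star)-\hat\bbeta(\dot\bth)\}|}{|\bl|}\le C\{b_\star(1+|\bS|)+\rho|\bS|^2\}.
\]
The second term is omitted if $\bc=\mathbf 0$.
\end{lemma}

\begin{proof}
Let $\bphi_k$ be the vectors in (\ref{gls}), with $\bphi_k=\mathbf 0$ if $\bc=\mathbf 0$. Let $\bS$ list the coordinates of the tensors
\[
\bS_j=(2\rho)^{1-j}\sum_k\bet_k^{\otimes j}\zeta_k,\qquad \bS_j'=(2\rho)^{1-j}\sum_k\bphi_k\otimes\bet_k^{\otimes(j-1)}u_k,\qquad j\ge1 .
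\]
Then $\bS_1=\J^{1/2}\bxi=-\nabla F(\mathbf 0)$. By (\ref{eta}), $[\bS_j]^2$ and $[\bS_j']^2$ are at most $2\cdot4^{1-j}$, so $[\bS]\le3$.

On $\cN$ we have $|x_k|\le1/4$. Expanding $2(1+x_k)^{-3}$ shows that the random part of $\nabla^2F$ in (\ref{der}) has norm at most
\[
\sum_{j\ge0}(j+1)(j+2)(2\rho)^{j+1}|\btau|^j|\bS_{j+2}|\le32\rho|\bS| .
\]
The nonrandom part is at least $\I/3$ and is within $C\rho|\btau|$ of $\I$. Thus
\begin{equation}\label{hess}
\|\nabla^2F(\btau)-\I\|\le C\rho(|\btau|+|\bS|)\qquad\text{on }\cN .
\end{equation}
By (\ref{G}), $\|\nabla^2G\|\le Cb_\ML$ and $|\nabla G(\btau)|\le Cb_\ML(1+|\btau|)$ on $\cN$. For small $c_1$ it follows that $\nabla^2F_\star\ge\I/4$ on $\cN$, and so
\[
F_\star(\btau)\ge|\btau|^2/8-(|\bS|+b_\star)|\btau| .
\]
The minimiser is therefore unique and satisfies $|\tilde\btau|\le8(|\bS|+b_\star)<1/(4\rho)$. Hence $\nabla F_\star(\tilde\btau)=\mathbf 0$, and (\ref{hess}) gives
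\[
|\tilde\btau-\bS_1|\le C\rho(|\tilde\btau|+|\bS|)|\tilde\btau|+Cb_\star(1+|\tilde\btau|).
\]
Expanding $(1+x_k)^{-1}$ in (\ref{gls}) similarly gives
\[
|\bc^T\{\hat\bbeta(\bth)-\hat\bbeta(\dot\bth)\}|\le\rho|\bl||\btau|\sum_{j\ge1}(2\rho|\btau|)^{j-1}|\bS_j'|\le2\rho|\bl||\btau||\bS|\qquad\text{on }\cN .
\]
Inserting the bound on $|\tilde\btau|$ completes the proof.
\end{proof}

Outside $\cN$ the power series need not converge for every $k$. It does converge except near the two ends of the spectrum, and there we can use monotonicity instead.

\begin{lemma}
Suppose B1 and B2 hold. There is a constant $c_2\in(0,1)$ such that, with probability at least $1-C/\nu$, the function $\bar F$ in (\ref{Fbar}) satisfies $\bar F\ge c_2\nu$ throughout $\Theta\setminus\cN$.
\end{lemma}

\begin{proof}
Let $D=\sum_k\min(x_k^2,1)$. Shrinking $\btau$ radially to the boundary of $\cN$ decreases every $|x_k|$, so $D\ge\nu/16$ outside $\cN$. Since $\bar f_k=\min\{(1+x_k)^{-1},8\}$, there is a constant $c_4\in(0,1)$ with $\bar f_k-1-\log\bar f_k\ge c_4\min(x_k^2,1)$. Therefore
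\[
\bar F\ge c_4D+\sum_k\zeta_k(\bar f_k-1).
\]
Fix $R=2^i\nu/16$ with $i\ge0$, and consider all $\bth$ with $R\le D<2R$. We show that, outside an event of probability $C/R$, the last sum is at most $c_4R/2$ in absolute value for all these $\bth$. Summing over $i$ then proves the lemma with $c_2=c_4/32$.

At most $32R$ indices have $|x_k|>1/4$. As $x_k$ is monotone in $k$, they all lie among the first or last $\lceil32R\rceil$ indices. We can therefore split $\{1,\dots,N\}$, in a way that depends only on $R$, into two end blocks of length at most $\lceil32R\rceil$ and a middle block $I$ on which $|x_k|\le1/4$. Some blocks may be empty.

On $I$ we have $\bar f_k-1=\sum_{j\ge1}(-x_k)^j$. The vector $(x_k^j1\{k\in I\})_k$ lies in the range of $\Pi_j$ and has norm at most $4^{1-j}(2R)^{1/2}$. Hence
\[
\Big|\sum_{k\in I}\zeta_k(\bar f_k-1)\Big|\le(2R)^{1/2}\sum_{j\ge1}4^{1-j}|\Pi_j\bze| .
\]
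The right-hand side does not depend on $\bth$. By (\ref{proj}), it exceeds $c_4R/4$ with probability at most $C/R$.

On an end block, $\bar f_k-1$ is monotone with values in $[-1,7]$. Summation by parts bounds the contribution of the block by $15\max_j|Z_j|$, where the $Z_j$ are the partial sums of the $\zeta_k$ over the block. Let $t=c_4/360$. We may assume that $\nu$ is large enough that $tR\ge1$. Take a grid of spacing $\lceil tR\rceil$, together with the two ends of the block. It has a bounded number of points, so by (\ref{bessel}), $|Z_j|\le tR$ at all of them outside an event of probability $C/R$. Because $\zeta_k\ge-1$, between consecutive grid points $j_1<j_2$ we have
\[
Z_{j_1}-(j_2-j_1)\le Z_j\le Z_{j_2}+(j_2-j_1).
\]
Thus $\max_j|Z_j|\le3tR$, and the two end blocks together contribute at most $90tR=c_4R/4$.
\end{proof}

\subsection{Lemmas for linear-quadratic forms}

Berry--Esseen bounds for quadratic forms have been given by G\"otze and Tikhomirov (2002), Shao and Zhang (2019) and Privault and Serafin (2022). We need one that allows a linear term, a nonzero diagonal and only $4+\delta$ moments, together with an inequality for random perturbations. We combine the exchangeable pair argument of Shao and Zhang (2019) and Zhang (2022) with the randomised concentration method of Chen and Shao (2007).

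For a form $P$, write $\varrho=\varrho(P)$ and
\begin{gather*}
\kappa_i^2=\ell_i^2+\sum_jQ_{ij}^2,\qquad Y_i=\sum_{j\ne i}Q_{ij}\eps_j,\qquad E_i=1+|\eps_i|+|\eps_i'|,\\
B_i=\eps_i-\eps_i',\qquad A_i=\ell_iB_i+Q_{ii}(\eps_i^2-\eps_i'^2).
\end{gather*}
Then $Y_i$ is independent of $(\eps_i,\eps_i')$, $\E E_i^{2q}\le C$, and
\[
\partial_iP=A_i+2B_iY_i,\qquad |A_i|\le2\kappa_iE_i^2,\qquad |B_i|\le E_i,\qquad \kappa_i\le\varrho,\qquad \sum_i\kappa_i^2=[P]^2 .
\]

\begin{lemma}
Under B2, $\|Y_i\|_4+\|\partial_iP\|_q\le C\kappa_i$, and every vector of forms satisfies
\[
\|\,|\bS|\,\|_q^2+\sum_i\|\,|\partial_i\bS|\,\|_q^2\le C[\bS]^2 .
\]
Under B3, $\var P\ge[P]^2/M$. If the laws are fixed, the variables $P^2/[P]^2$ are uniformly integrable over all nonzero forms.
\end{lemma}

\begin{proof}
For martingale differences $d_i$ and $2\le t\le4$, the inequalities of Burkholder and Minkowski give $\|\sum_id_i\|_t^2\le C\sum_i\|d_i\|_t^2$. This bounds $\|Y_i\|_4$ and hence $\|\partial_iP\|_q$. The martingale differences of $P$ are $\E(\partial_iP\mid\eps_1,\dots,\eps_i)$, so $\|P\|_q\le C[P]$. The vector case follows from Minkowski's inequality in $L^{q/2}$. The lower bound follows from
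\[
\var P=\sum_i\var(\ell_i\eps_i+Q_{ii}\eps_i^2)+2\sum_{i\ne j}Q_{ij}^2 .
\]
For fixed laws, truncate each $\eps_i$ at level $K$ and restandardise it. Let $P_K$ be the same form in the new variables. These converge to the $\eps_i$ in $L^4$ as $K\to\infty$, uniformly in $i$. The terms of $P-P_K$ indexed by different $i$ or by different pairs $\{i,j\}$ are orthogonal. So, uniformly over forms,
\begin{equation}\label{trunc}
\|P-P_K\|_2\le o(1)[P]\qquad(K\to\infty).
\end{equation}
Since $\|P_K\|_3/[P]$ is bounded for each $K$, uniform integrability follows.
\end{proof}

\begin{lemma}
Suppose B2 holds, $[P]\le C$ and $\varrho\le1$. Let $\psi(a,x)$ satisfy $\psi(a,0)=0$, and let its derivative in $x$ satisfy
\[
|\psi_x(a,x)|\le C(|a|+|x|),\qquad |\psi_x(a,x)-\psi_x(a,x')|\le C|x-x'| .
\]
Then $\Psi=\sum_i\psi(A_i,B_iY_i)$ satisfies $\E|\Psi-\E\Psi|\le C\varrho^{q-2}$.
\end{lemma}

\begin{proof}
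Put $\psi_i=\psi(A_i,B_iY_i)$, $I_i=1\{E_i^2\le1/\varrho\}$ and $G_i=I_iB_i\psi_x(A_i,B_iY_i)$. Then
\[
|\psi_i|\le CE_i^3|Y_i|(\kappa_i+|Y_i|),\qquad |G_i|\le CI_iE_i^3(\kappa_i+|Y_i|).
\]
Also $\E\{E_i^3(1-I_i)\}\le C\varrho^{q-3/2}$ and $\E(E_i^6I_i)\le C\varrho^{q-3}$. Writing $\bar\Psi=\sum_iI_i\psi_i$, we obtain
\[
\E|\Psi-\bar\Psi|\le C\varrho^{q-3/2},\qquad \E(I_i\psi_i^2)\le C\kappa_i^4\varrho^{q-3},\qquad \E G_i^2\le C\kappa_i^2\varrho^{q-3}.
\]
Let $\bar\Psi_j$ be obtained from $\bar\Psi$ by dropping the $j$th term and setting $\eps_j=0$ in the others. It does not depend on $(\eps_j,\eps_j')$, so the Efron--Stein inequality gives $\var\bar\Psi\le\sum_j\E(\bar\Psi-\bar\Psi_j)^2$. For $i\ne j$, let $G_{ij}$ be $G_i$ with $\eps_j=0$, and put $R_j=\sum_{i\ne j}Q_{ij}^2B_i^2$. Taylor's formula gives
\[
\Big|\bar\Psi-\bar\Psi_j-I_j\psi_j-\eps_j\sum_{i\ne j}Q_{ij}G_{ij}\Big|\le C\eps_j^2R_j,\qquad
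\Big|\sum_{i\ne j}Q_{ij}(G_{ij}-G_i)\Big|\le C|\eps_j|R_j .
\]
The variables $G_{ij}$ and $R_j$ are jointly independent of $\eps_j$, and $\|R_j\|_2\le C\kappa_j^2$. Hence
\[
\|\bar\Psi-\bar\Psi_j\|_2\le\|I_j\psi_j\|_2+\Big\|\sum_{i\ne j}Q_{ij}G_i\Big\|_2+C\kappa_j^2 .
\]
The off-diagonal part of $\Q$ has operator norm at most $2\varrho$, so
\[
\var\bar\Psi\le C\varrho^{q-3}\sum_j\kappa_j^4+C\varrho^2\sum_i\E G_i^2\le C\varrho^{q-1}.
\]
The result follows because $(q-1)/2\ge q-2$.
\end{proof}

\begin{lemma}
Suppose B2 and B3 hold with $\delta>0$, and $1/2\le\var P\le1$. For any nonnegative function $\Delta$ of $\beps$, with $q'=q/(q-1)$,
\[
\sup_z\Pr(|P-z|\le\Delta)\le C\Big\{\varrho^{q-2}+\|\Delta\|_{q'}+\Big(\sum_i\|\partial_i\Delta\|_{q'}^2\Big)^{1/2}\Big\}.
\]
\end{lemma}

\begin{proof}
We may assume that $\varrho\le1$ and that the right-hand side is finite. Let $t=K\varrho$, $H(x)=x^2-(|x|-t)_+^2$ and $\Lambda=\sum_iH(\partial_iP)$. By the Efron--Stein inequality and Lemma 3,
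\[
\E\Lambda\ge\sum_i\E(\partial_iP)^2-t^{2-q}\sum_i\E|\partial_iP|^q\ge1-CK^{2-q}.
\]
Fix $K=K(\delta,M)$ so that $\E\Lambda\ge1/2$. Since $0\le H(x)\le2|x|\min(|x|,t)$, we have $\var\sum_iH(A_i)\le Ct^2$. Lemma 4 applies to $\psi(a,x)=H(a+2x)-H(a)$. It follows that $\E|\Lambda-\E\Lambda|\le C\varrho^{q-2}$, and so $\Pr(\Lambda<1/4)\le C\varrho^{q-2}$.

Let $f_\Delta(x)$ be $x-z$ clipped to the interval $[-\Delta-t,\Delta+t]$. The variable $\tilde P=\sum_i\E(\partial_iP\mid\beps)$ is a form with $[\tilde P]\le2[P]$. Exchanging $\eps_i$ and $\eps_i'$ gives
\begin{align*}
2\E\{\tilde Pf_\Delta(P)\}&=\sum_i\E\big(\partial_iP\,\{f_\Delta(P)-f_{\Delta^{(i)}}(P^{(i)})\}\big)\\
&\ge\sum_i\E\big(\partial_iP\,\{f_\Delta(P)-f_\Delta(P^{(i)})\}\big)-\sum_i\E|\partial_iP\,\partial_i\Delta| .
\end{align*}
Each product in the first sum on the last line is nonnegative. When $|P-z|\le\Delta$, it is at least $|\partial_iP|\min(|\partial_iP|,t)\ge H(\partial_iP)/2$. Therefore
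\[
\tfrac18\Pr(|P-z|\le\Delta,\ \Lambda\ge\tfrac14)\le2\E\{|\tilde P|(\Delta+t)\}+\sum_i\E|\partial_iP\,\partial_i\Delta| .
\]
H\"older's inequality, the Cauchy--Schwarz inequality and Lemma 3 complete the proof.
\end{proof}

\begin{lemma}
Suppose $\var P=1$ and B3 holds. If B2 holds with $\delta>0$, then
\[
\sup_z|\Pr(P\le z)-\Phi(z)|\le C\varrho^{q-2}.
\]
If instead the laws are fixed and $\varrho\to0$, then $P\xrightarrow{D}N(0,1)$.
\end{lemma}

\begin{proof}
We may assume that $\varrho$ is small. Let $f$ be the bounded solution of Stein's equation $f'(x)-xf(x)=1\{x\le z\}-\Phi(z)$. Then $f'=\varphi_1-\varphi_2$, where $\varphi_1(x)=xf(x)$ and $\varphi_2(x)=\Phi(z)-1\{x\le z\}$ are nondecreasing and bounded by one in absolute value (Chen, Goldstein and Shao, 2011, Lemma 2.3). Put
\[
D_i=A_i+B_iY_i,\quad D_i^*=\{2(A_i^2+B_i^2Y_i^2)\}^{1/2},\quad \Gamma=\sum_iD_i\,\partial_iP,\quad \Gamma^*=\sum_iD_i^*\,\partial_iP .
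\]
Exchanging $\eps_i$ and $\eps_i'$ changes the signs of $D_i$ and $\partial_iP$ and leaves $D_i^*\ge|D_i|$ unchanged. Also $\sum_i\E(D_i\mid\beps)=P$. Hence $\E\Gamma=2$, $\E\Gamma^*=0$ and $\E\{Pf(P)\}=\frac12\sum_i\E\{D_i\,\partial_if(P)\}$. This gives
\[
\Pr(P\le z)-\Phi(z)=\E\{f'(P)(1-\Gamma/2)\}+\frac12\sum_i\E\Big(D_i\int_0^{\partial_iP}\{f'(P)-f'(P-t)\}\,dt\Big).
\]
For nondecreasing $\varphi$, the integral $\int_0^{\partial_iP}\{\varphi(P)-\varphi(P-t)\}dt$ lies between $0$ and $\partial_iP\,\partial_i\varphi(P)$. By the same exchange, $\frac12\sum_i\E\{D_i^*\,\partial_iP\,\partial_i\varphi(P)\}=\E\{\varphi(P)\Gamma^*\}$. Thus
\[
|\Pr(P\le z)-\Phi(z)|\le\sum_{\varphi\in\{\varphi_1,\varphi_2\}}\big(|\cov\{\varphi(P),\Gamma\}|+|\cov\{\varphi(P),\Gamma^*\}|\big).
\]

Both $\Gamma$ and $\Gamma^*$ can be written as $\sum_i\psi_0(A_i,B_iY_i)$, where $\psi_0$ is positively homogeneous of degree two and smooth away from the origin. Such a function has a Lipschitz gradient that vanishes at the origin. So Lemma 4 applies to $\psi_0(a,x)-\psi_0(a,0)$, and this part contributes at most $C\varrho^{q-2}$ to each covariance. It remains to bound $\sum_i\E\{\varphi(P)X_i\}$, where $X_i=\psi_0(A_i,0)-\E\psi_0(A_i,0)$ satisfies $|X_i|\le C\kappa_i^2E_i^4$.

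Let $P_i$ be the form obtained by setting $\ell_i$ and the $i$th row and column of $\Q$ to zero. It is independent of $X_i$, so
\[
\E\{\varphi(P)X_i\}=\E\big(\{\varphi(P)-\varphi(P_i)\}X_i\big).
\]
We have $\varrho(P_i)\le\varrho$, $1/2\le1-C\kappa_i^2\le\var P_i\le1$, and $|P-P_i|\le\Delta_i:=\kappa_iE_i^2+2E_i|Y_i|$. Moreover,
\[
|\varphi(P)-\varphi(P_i)|\le\int1\{|P_i-x|\le\Delta_i\}\,d\varphi(x).
\]
Apply Lemma 5 to $P_i$ and $\Delta_i$, conditionally on $(\eps_i,\eps_i')$. Since $|\partial_j\Delta_i|\le2E_i|Q_{ij}B_j|$ for $j\ne i$, we obtain
\[
\E\{|\varphi(P)-\varphi(P_i)|\mid\eps_i,\eps_i'\}\le C\min(1,\varrho^{q-2}+\kappa_iE_i^2)\le C(\varrho E_i^2)^{q-2}.
\]
Therefore $|\E\{\varphi(P)X_i\}|\le C\kappa_i^2\varrho^{q-2}\E E_i^{2q}$. Summing over $i$ proves the first assertion.

For the second, apply the first with $\delta=2$ to the standardised version of $P_K$ in (\ref{trunc}), noting that the truncated variables satisfy B3 with $2M$ in place of $M$ when $K$ is large. Then let $K\to\infty$.
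\end{proof}

\appendix
\section{Appendix: The dependence of $\hat\bbeta(\bth)$ and $G$ on $\bth$}

Let $\bH$ be the orthogonal projection onto the column space of $\V^{-1/2}\X$. We use the standard identity
\[
\I-\bH=\V^{1/2}\A(\A^T\V\A)^{-1}\A^T\V^{1/2}.
\]

For $\bc\ne\mathbf 0$, put $\ba_0=\dot\V^{-1}\X(\X^T\dot\V^{-1}\X)^{-1}\bc$. Then $\X^T\ba_0=\bc$, $\ba_0^T\dot\V\A=\mathbf 0$ and $\ba_0^T\dot\V\ba_0=|\bl|^2$. The identity gives $\bc^T\hat\bbeta(\bth)=\ba_0^T\by-\ba_0^T\V\A(\A^T\V\A)^{-1}\A^T\by$. Hence
\[
\bc^T\{\hat\bbeta(\bth)-\hat\bbeta(\dot\bth)\}=-\sum_k\frac{\ba_0^T(\V-\dot\V)\ba_k}{\dot v_k^{1/2}}\,\frac{u_k}{1+x_k}.
\]
The first factor in each term is linear in $\btau$, so we can write it as $\rho|\bl|\bphi_k^T\btau$ with $\bphi_k\in\mathbb R^2$ nonrandom. The vectors $\dot\V^{1/2}\ba_k/\dot v_k^{1/2}$ are orthonormal. The matrix $\dot\V^{-1/2}(\V-\dot\V)\dot\V^{-1/2}$ has eigenvalues $x(\mu_l)$, so its norm is at most $\rho|\btau|$. Bessel's inequality gives $\sum_k(\bphi_k^T\btau)^2\le|\btau|^2$. Thus
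\begin{equation}\label{gls}
\bc^T\{\hat\bbeta(\bth)-\hat\bbeta(\dot\bth)\}=-\rho|\bl|\sum_k\frac{(\bphi_k^T\btau)u_k}{1+x_k},\qquad\sum_k|\bphi_k|^2\le2 .
\end{equation}

Up to a constant, $G=\log\det\V-\log\det(\A^T\V\A)$. Fix a unit vector $\mathbf t$, let $\V'$ be the constant derivative of $\V$ with respect to $\btau$ in the direction $\mathbf t$, and put $\bT=\V^{-1/2}\V'\V^{-1/2}$. Differentiation gives
\[
\mathbf t^T\nabla G=\tr(\bH\bT),\qquad -\mathbf t^T(\nabla^2G)\mathbf t=2\tr(\bH\bT^2)-|\bH\bT\bH|^2 .
\]
The second expression lies between $\tr(\bH\bT^2)$ and $2\tr(\bH\bT^2)$. The matrices $\V$, $\dot\V$ and $\V'$ commute, so
\[
\tr(\bH\bT^2)=\tr\{(\X^T\V^{-1}\X)^{-1}\X^T\V^{-3}\V'^2\X\}.
\]
On $\cN$ we have $\frac34\dot\V\le\V\le\frac54\dot\V$, so this trace stays within an absolute constant factor of its value at $\dot\bth$. With $\bOm=-\nabla^2G(\mathbf 0)=\sum_l\bet(\mu_l)\bet(\mu_l)^T-\I$, we conclude that
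\begin{equation}\label{G}
\mathbf 0\le C^{-1}\bOm\le-\nabla^2G\le C\bOm\quad\text{on }\cN,\qquad b_\ML=|\nabla G(\mathbf 0)|+\tr\bOm .
\end{equation}
At $\dot\bth$ we have $\|\bT\|\le\rho$ and $\tr\bH=p$. Hence $|\nabla G(\mathbf 0)|\le p\rho$ and $\tr\bOm\le4p\rho^2$, which is the bound on $b_\ML$ stated in Section 2.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). \emph{Normal Approximation by Stein's Method}. Springer.

Chen, L. H. Y. and Shao, Q.-M. (2007). Normal approximation for nonlinear statistics using a concentration inequality approach. \emph{Bernoulli} 13, 581--599.

Crainiceanu, C. M. and Ruppert, D. (2004). Likelihood ratio tests in linear mixed models with one variance component. \emph{J. R. Stat. Soc. B} 66, 165--185.

Dicker, L. H. and Erdogdu, M. A. (2017). Flexible results for quadratic forms with applications to variance components estimation. \emph{Ann. Statist.} 45, 386--414.

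Ekvall, K. O. and Bottai, M. (2025). Uniform inference in linear mixed models. arXiv:2507.19633.

Gao, Z., Mo, H. and Lyu, Z. (2026). Asymptotic theory for restricted maximum likelihood estimators in generalized linear mixed models. arXiv:2609.13862.

G\"otze, F. and Tikhomirov, A. (2002). Asymptotic distribution of quadratic forms and applications. \emph{J. Theoret. Probab.} 15, 423--475.

Gross, E., Drton, M. and Petrovi\'c, S. (2012). Maximum likelihood degree of variance component models. \emph{Electron. J. Stat.} 6, 993--1016.

Hartley, H. O. and Rao, J. N. K. (1967). Maximum-likelihood estimation for the mixed analysis of variance model. \emph{Biometrika} 54, 93--108.

Huber, P. J. (1973). Robust regression: asymptotics, conjectures and Monte Carlo. \emph{Ann. Statist.} 1, 799--821.

Jiang, J. (1996). REML estimation: asymptotic behavior and related topics. \emph{Ann. Statist.} 24, 255--286.

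Jiang, J. (1997). Wald consistency and the method of sieves in REML estimation. \emph{Ann. Statist.} 25, 1781--1803.

Jiang, J. (1998). Asymptotic properties of the empirical BLUP and BLUE in mixed linear models. \emph{Statist. Sinica} 8, 861--885.

Jiang, J. (2005). Partially observed information and inference about non-Gaussian mixed linear models. \emph{Ann. Statist.} 33, 2695--2731.

Jiang, J., Wand, M. P. and Bhaskaran, A. (2022). Usable and precise asymptotics for generalized linear mixed model analysis and design. \emph{J. R. Stat. Soc. B} 84, 55--82.

Lyu, Z., Sisson, S. A. and Welsh, A. H. (2024). Increasing dimension asymptotics for two-way crossed mixed effect models. arXiv:2401.06446.

Lyu, Z. and Welsh, A. H. (2022). Increasing cluster size asymptotics for nested error regression models. \emph{J. Statist. Plann. Inference} 217, 52--68. arXiv:2101.08951.

Miller, J. J. (1977). Asymptotic properties of maximum likelihood estimates in the mixed model of the analysis of variance. \emph{Ann. Statist.} 5, 746--762.

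Patterson, H. D. and Thompson, R. (1971). Recovery of inter-block information when block sizes are unequal. \emph{Biometrika} 58, 545--554.

Privault, N. and Serafin, G. (2022). Berry--Esseen bounds for functionals of independent random variables. \emph{Electron. J. Probab.} 27. arXiv:2010.04387.

Richardson, A. M. and Welsh, A. H. (1994). Asymptotic properties of restricted maximum likelihood (REML) estimates for hierarchical mixed linear models. \emph{Austral. J. Statist.} 36, 31--43.

Rudelson, M. and Vershynin, R. (2015). Small ball probabilities for linear images of high-dimensional distributions. \emph{Int. Math. Res. Not.} 2015, 9594--9617.

Shao, Q.-M. and Zhang, Z.-S. (2019). Berry--Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs. \emph{Ann. Probab.} 47, 61--108.

Zhang, Z.-S. (2022). Berry--Esseen bounds for generalized $U$-statistics. \emph{Electron. J. Probab.} 27.

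\endgroup
\end{document}
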